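\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Weighted convex polynomial approximation]{Weighted convex polynomial approximation in $\R^d$: Bernstein's problem and Jackson's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the density of convex polynomials among convex functions in a weighted $L_p(\R^d)$ norm, $1\le p\le\infty$. It applies to every continuous positive weight that is even in each variable, with no symmetry needed for $d=1$. For radial nonincreasing weights, convex polynomials are dense among convex functions if and only if polynomials are dense in the whole space. In particular, the weight $\exp(-|x|^\alpha)$ admits convex approximation exactly when $\alpha\ge1$, which answers a question of Maizlish and Prymak. For all these $\alpha$ we also prove a second-order Jackson-type estimate with the best possible rate.
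\end{abstract}

\maketitle

\section{Introduction}

We consider weighted approximation of convex functions on $\R^d$, $d\ge1$, by globally convex polynomials. Fix $1\le p\le\infty$. A \emph{weight} is a continuous function $W:\R^d\to(0,\infty)$ such that $PW\in L_p(\R^d)$ for every polynomial $P$. Put $\|f\|_W:=\|fW\|_{L_p(\R^d)}$. For $p<\infty$, let $X_p(W)$ be the space of functions with $\|f\|_W<\infty$. Let $X_\infty(W)=C_W(\R^d)$ be the space of continuous $f$ such that $fW$ vanishes at infinity. The basic examples are the Freud weights $W_\alpha(x):=e^{-|x|^\alpha}$.

Bernstein's problem asks when polynomials are dense in $X_p(W)$. For $d=1$ and $p=\infty$, criteria were found by Akhiezer, Mergelyan, Pollard and de Branges, see \cite[Chapter VI]{Koo} and \cite{Lub}. By Hall's theorem, density forces $\int\log W(t)\,(1+t^2)^{-1}dt=-\infty$. This condition is sufficient if $W$ is even and $\log W(e^t)$ is concave. For irregular weights, even monotone ones, the situation is more delicate \cite{Bor}. Multivariate density theorems are due to de Jeu \cite{dJ}, under Carleman-type conditions, and to Kro\'o (see \cite[Section 1]{MP}).

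Shape preserving approximation with the weights $W_\alpha$, $\alpha>1$, was studied on the real line by Maizlish \cite{Mai}, who proved density, and by Leviatan and Lubinsky \cite{LL}, who obtained rates. Maizlish and Prymak \cite{MP} proved that, for $\alpha>1$ and all $d$ and $p$, each convex $f\in X_p(W_\alpha)$ is a limit of convex polynomials. They left open the case $\alpha=1$, even for $d=1$ and $p=\infty$, and the problem of a Jackson-type estimate. In the unweighted multivariate setting, Shvedov's estimate \cite{Shv} by the first modulus of smoothness was recently improved by Bondarenko, Prymak and Shevchuk \cite{BPS} to the second modulus, for the uniform norm on a ball.

Let $\Pi_n$ be the space of real polynomials of total degree at most $n$, and put
\[
E_n^{(2)}(f)_W:=\inf\{\|f-P\|_W:\ P\in\Pi_n\text{ is convex on }\R^d\}.
\]
With a weight $W$ we associate its \emph{tail functions}
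\[
T_j(t):=\min\bigl\{\|W\|_{L_p(\{x_j\le t\})},\ \|W\|_{L_p(\{x_j\ge t\})}\bigr\},\qquad t\in\R,\quad 1\le j\le d.
\]
They are positive, continuous and unimodal, and they decay faster than any power. Our first result reduces the convex problem to the classical univariate one.

\begin{theorem}\label{thm1}
Let $1\le p\le\infty$ and let $W$ be a weight on $\R^d$. Consider the statements:
\begin{itemize}
\item[(a)] $E_n^{(2)}(f)_W\to0$ as $n\to\infty$ for every convex $f\in X_p(W)$;
\item[(b)] for each $j$, univariate polynomials are dense in $C_{T_j}(\R)$.
\end{itemize}
Then \textup{(b)} implies \textup{(a)}. If $d=1$, or if $W$ is even in each variable, then \textup{(a)} and \textup{(b)} are equivalent.
\end{theorem}

For monotone weights, the convexity constraint does not affect density at all.

\begin{corollary}\label{cor}
Suppose that $W(x)=w(|x|_*)$, where $|\cdot|_*$ is a norm and $w$ is nonincreasing, or that $p=\infty$ and $W$ is a nonincreasing function of each $|x_j|$. Then \textup{(a)} holds if and only if polynomials are dense in $X_p(W)$.
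\end{corollary}

For $W=W_\alpha$ we have $-\log T_j(t)\sim|t|^\alpha$, so (a) holds \emph{if and only if $\alpha\ge1$}. More generally, if $W(x)=e^{-Q(|x|)}$ with $Q(e^t)$ convex, then (a) holds if and only if $\int_0^\infty Q(t)(1+t^2)^{-1}dt=\infty$. Monotonicity cannot be omitted from Corollary~\ref{cor}: in Section~3 we give a weight for which polynomials are dense and (a) fails.

To state the quantitative result, define
\[
K(f,t):=\inf_{g\in C^2(\R^d)}\bigl(\|f-g\|_{W_\alpha}+t^2\|D^2g\|_{W_\alpha}\bigr),\qquad
\delta_n:=\begin{cases}n^{1/\alpha-1},&\alpha>1,\\ 1/\log n,&\alpha=1.\end{cases}
\]
Here $D^jg$ is the array of partial derivatives of order $j$, measured in the Euclidean norm.

\begin{theorem}\label{thm2}
Let $\alpha\ge1$, $1\le p\le\infty$, $n\ge2$, and let $f\in X_p(W_\alpha)$ be convex. If $\alpha>1$, then
\begin{equation}\label{J1}
E_n^{(2)}(f)_{W_\alpha}\le CK(f,\delta_n).
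\end{equation}
If $\alpha=1$ and $l$ is an affine function supporting $f$ at the origin, then
\begin{equation}\label{J2}
E_n^{(2)}(f)_{W_1}\le CK(f,\delta_n)+C\|(f-l)W_1\|_{L_p(\{|x|>\sqrt n\})}.
\end{equation}
The constant $C$ depends only on $\alpha$, $p$ and $d$.
\end{theorem}

These estimates have the form of the classical \emph{unconstrained} univariate ones, see \cite{DL} for $\alpha>1$ and \cite{FGR} for $\alpha=1$. We show in Section~4 that $\delta_n$ cannot be replaced by $o(\delta_n)$, and that the last term of \eqref{J2} cannot be dropped.

Two questions remain open here. For $d\ge2$ and general weights without symmetry, we prove only a sufficient condition for density. We also do not know whether Theorem~\ref{thm2} holds with a $K$-functional of order three.

Section~2 contains the auxiliary lemmas. Theorem~\ref{thm1} and Corollary~\ref{cor} are proved in Section~3, and Theorem~\ref{thm2} in Section~4. The two proofs are independent, and each is preceded by an outline.

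\section{Auxiliary lemmas}

We write $B(r):=\{x:|x|\le r\}$, $\jb x:=(1+|x|^2)^{1/2}$, and $\|\cdot\|_p$ for the unweighted norm. The derivative of $F$ along a vector $u$ is denoted by $\partial_uF$ or $F_u$, and $\theta$ is always a unit vector. The relation $A\lesssim B$ means $A\le CB$ with a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We use the standard estimate \cite[Section 6.3]{EG}
\begin{equation}\label{EG}
\sup_{B(1/2)}\bigl(|f|+|\nabla f|\bigr)\le C_d\int_{B(1)}|f|
\end{equation}
for convex $f$, where $\nabla f$ is any subgradient.

The first two lemmas are univariate. Call $U:\R\to(0,\infty)$ \emph{large} if the polynomials satisfying $|P|\le U$ on $\R$ are not locally uniformly bounded in $\C$. It makes no difference whether real or complex coefficients are allowed. By Montel's theorem, $U$ is large whenever some polynomials with $|P_k|\le CU$ converge on $\R$ to a function with no entire extension. Call $U$ \emph{admissible} if it is continuous, nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$, and grows faster than any power of $|t|$.

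We have not found the next lemma in the literature. Its proof uses the classical argument of Kolmogorov and Smirnov for functions with values in a half-plane.

\begin{lemma}[Powers of a large function]\label{roots}
If $U$ is admissible and large, then $U^a$ is large for every $a>0$.
\end{lemma}

\begin{proof}
By iteration, it suffices to treat $a=2/3$. Fix $r$ such that the real polynomials with $|P|\le U$ are not uniformly bounded in the disc $|\zeta|\le r$, and take one such $P\ne0$. On $\R$ write $P=|G|^2Q_1Q_2$. Here all zeros of the polynomial $G$ lie in the lower half-plane, and the real zeros of $P$, listed in increasing order with multiplicities, are assigned alternately to the real polynomials $Q_1$ and $Q_2$.

Let the maximum of $|P|$ in the disc be attained at $\zeta$ with $\operatorname{Im}\zeta\ge0$, and put $z:=\operatorname{Re}\zeta+ir$. Multiplying $Q_1$ and $Q_2$ by reciprocal constants, we may assume $|Q_1(z)|=|Q_2(z)|$. Comparing the linear factors one by one gives
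\begin{equation}\label{big}
|P(\zeta)|\le|G(z)|^2|Q_1(z)Q_2(z)|=|G(z)Q_1(z)|^2 .
\end{equation}

Let $F:=Q_1/Q_2$. Up to a constant, the argument of $F$ in the upper half-plane is an alternating sum of a monotone sequence of angles in $(0,\pi)$. It therefore stays in an interval of length $\pi$. So a unimodular multiple of $F^{1/2}$ has real part at least $|F|^{1/2}/\sqrt2$. This real part is a positive harmonic function, so it dominates the Poisson integral of its boundary values. Since $|F(z)|=1$, we get
\[
\int_\R|F(t)|^{1/2}\frac{dt}{1+t^2}\le C_r .
\]
On $\R$ we have $|GQ_1|=|PF|^{1/2}\le U^{1/2}|F|^{1/2}$. By the monotonicity of $U$, the polynomial $S(t):=\int_0^tGQ_1$ satisfies
\[
|S(t)|\le C_r(1+t^2)U(t)^{1/2}\le C\,U(t)^{2/3},
\]
with $C$ independent of $P$. By \eqref{big}, $|S'(z)|$ can be arbitrarily large, while $|z|\le2r$. Hence $U^{2/3}$ is large.
\end{proof}

We need two classical facts about a positive measure $\mu$ on $\R$ with finite moments \cite[Chapter 2]{Akh}, \cite[Chapter II]{Fre}.
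\begin{itemize}
\item If its moment problem is indeterminate, then the polynomials in the unit ball of $L_2(\mu)$ are locally uniformly bounded in $\C$.
\item If its moment problem is determinate, then for every bounded continuous $h$ and every $\eps>0$ there are polynomials $P^-\le h\le P^+$ with $\int(P^+-P^-)\,d\mu<\eps$.
\end{itemize}
The second fact goes back to M.~Riesz. Indeed, $\inf\{\int P\,d\mu:P\ge h\}$ is, by the Hahn--Banach theorem, the integral of $h$ against some measure with the same moments as $\mu$.

\begin{lemma}[Convex majorant of the error]\label{onesided}
Let $U$ be admissible and large, $u\in C_c^\infty(\R)$, and $\eps>0$. There are a polynomial $P$ and a convex polynomial $S$ such that
\[
|(P-u)^{(k)}|\le S\le\eps U\quad\text{on }\R,\qquad k=0,1,2.
\]
\end{lemma}

\begin{proof}
Let $d\mu:=U^{-1/2}dt$. The polynomials with $|P|\le U^{1/8}$ form a bounded subset of $L_2(\mu)$, so $\mu$ is determinate by Lemma~\ref{roots}. Choose $P^-\le u^{(4)}\le P^+$ such that $Q:=P^+-P^-$ satisfies $\int Q\,d\mu<\eps'$. Let $P$ have the same cubic Taylor polynomial at $0$ as $u$, and $P^{(4)}=P^+$. Put
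\[
E(t):=\int_0^t(t-s)Q(s)\,ds,\qquad S(t):=(1+t^2)E(t).
\]
Since $E$, $tE'$ and $E''$ are nonnegative, $S$ is convex. We have $|(P-u)''|\le E$, and integration gives $|(P-u)^{(k)}|\le|t|^{2-k}E\le S$. Finally, $E(t)\le\eps'|t|U(t)^{1/2}$, so $S\le\eps U$ if $\eps'$ is small.
\end{proof}

In the rest of this section, $W=W_\alpha$ with $\alpha\ge1$, and constants may depend on $\alpha$, $p$ and $d$. Following a standard device for Freud weights (see \cite{Lub}), we replace $1/W$ by an entire function:
\[
V(x):=v(|x|),\qquad v(r):=\sum_{k=0}^\infty\frac{r^{2k}}{\Gamma(1+2k/\alpha)},\qquad q:=\log V.
\]
Let $V_M(x)=v_M(|x|)$ be the partial sum over $k\le M$. Define the quadratic forms
\[
H_x(u):=\jb x^{\alpha-2}|u|^2+\jb x^{2\alpha-4}(x\cdot u)^2 .
\]

\begin{lemma}[An entire substitute for the weight]\label{V}
We have $V\asymp1/W$ and
\begin{equation}\label{symb}
|D^jq|\lesssim\jb x^{\alpha-j}\quad(1\le j\le4),\qquad q_u^2\lesssim H_x(u),\qquad V_{uu}\asymp H_x(u)V .
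\end{equation}
For $0\le j\le2$,
\begin{gather}
|D^jV_M|\lesssim16^MV^{1/2},\qquad |D^jV|+|D^j(V-V_M)|\lesssim\jb x^{2\alpha}V,\label{VM1}\\
|D^j(V-V_M)(x)|\lesssim2^{-M}\quad\text{if } M\ge2(2|x|+2)^\alpha.\label{VM2}
\end{gather}
\end{lemma}

\begin{proof}
The asymptotics of the Mittag-Leffler function \cite[Section 18.1]{Erd} give $v(r)=\frac\alpha2e^{r^\alpha}+O(1)$ in a sector around the positive axis. By Cauchy's estimates, $\log v(r)-r^\alpha-\log\frac\alpha2$ and its derivatives decay exponentially as $r\to+\infty$. The Hessian of $V$ has radial eigenvalue $v''(r)$ and tangential eigenvalues $v'(r)/r$. Both are positive and continuous on $[0,\infty)$, so they are comparable to $\jb r^{2\alpha-2}v$ and $\jb r^{\alpha-2}v$, respectively. This proves \eqref{symb}. The second bound in \eqref{VM1} follows because the coefficients of $v$ are positive.

Put $r=|x|+1$. Cauchy's estimates in the complex unit ball about $x$ give
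\[
|D^jV_M(x)|\lesssim v_M(r)\le16^Mv(r/4),\qquad |D^j(V-V_M)(x)|\lesssim(v-v_M)(r)\le4^{-M}v(2r).
\]
These imply the remaining assertions.
\end{proof}

Consider the ellipsoids $\Omega_x:=\{x+u:H_x(u)\le1/16\}$. Each contains a ball of radius $c\jb x^{1-\alpha}$ about $x$ and lies in the ball of radius $\jb x/4$ about $x$. Its volume is $|\Omega_x|\asymp\jb x^{-\gamma}$, where $\gamma:=\alpha-1+(d-1)(\alpha/2-1)$. By \eqref{symb} and Taylor's formula, $V(y)\asymp V(x)$ for $y\in\Omega_x$. After an affine change of variables, \eqref{EG} therefore gives, for convex $f$,
\begin{equation}\label{local}
\frac{|f(x)|+\jb x^{1-\alpha}|\nabla f(x)|}{V(x)}\lesssim\frac1{|\Omega_x|}\int_{\Omega_x}\frac{|f|}V .
\end{equation}

\begin{lemma}[A slowly varying majorant]\label{Phi}
Let $m$ be sufficiently large in terms of $\alpha$ and $d$. Let $R\ge1$, and let $0\le h\in L_p(\R^d)$ vanish outside $B(4R)$. There is a smooth $\Phi\ge0$ such that, with constants depending also on $m$,
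\begin{itemize}
\item[(i)] $\|\Phi\|_p\lesssim\|h\|_p$ and $\Phi(x)\gtrsim|\Omega_x|^{-1}\int_{\Omega_x}h$;
\item[(ii)] $|D^j\Phi|\lesssim\jb x^{j(\alpha-1)}\Phi$ for $j=1,2$, and $\partial_\theta^2(V\Phi)\gtrsim\jb x^{\alpha-2}V\Phi$;
\item[(iii)] $\Phi(y)\lesssim(1+\jb x^{\alpha-1}|x-y|)^{2m\alpha}\Phi(x)$ for all $x,y$;
\item[(iv)] $\Phi(x)\lesssim|x|^{-m}\|h\|_p$ for $|x|\ge5R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi(x):=(\jb x^\alpha,\jb x^{\alpha/2-1}x)\in\R^{d+1}$ and $\Delta(x,y):=|\Psi(x)-\Psi(y)|$. Differentiation gives
\begin{equation}\label{Psi}
|\Psi_u(x)|^2\lesssim H_x(u),\qquad|\Psi_{uu}(x)|\lesssim\jb x^{\alpha-2}|u|^2 .
\end{equation}
Hence $\Delta(x,y)\lesssim1$ for $y\in\Omega_x$, and $\Delta(x,y)\lesssim(1+\jb x^{\alpha-1}|x-y|)^\alpha$ in general. The first coordinate of $\Psi$ shows that $\jb x/\jb y\le1+\Delta(x,y)$.

We claim that
\begin{equation}\label{vol}
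|\{y:\Delta(x,y)\le s\}|\lesssim s^{2d+2|\gamma|}|\Omega_x|,\qquad s\ge1.
\end{equation}
If $s\ge\frac12\jb x^{\alpha/2}$, the set lies in $B(5s^2)$ and $\jb x\le4s^2$, which suffices. Otherwise, let $y=x+u$ belong to the set. The first coordinate of $\Psi$ gives $\jb y\asymp\jb x$ and $|\jb y-\jb x|\lesssim s\jb x^{1-\alpha}$. The other coordinates then give $|u|\lesssim s\jb x^{1-\alpha/2}$. Thus
\[
2|x\cdot u|=\bigl|\jb y^2-\jb x^2-|u|^2\bigr|\lesssim s^2\jb x^{2-\alpha}.
\]
So $H_x(u)\lesssim s^4$, and \eqref{vol} follows.

Now define
\[
\Phi(x):=\int k(x,y)\,h(y)\,\frac{dy}{|\Omega_y|},\qquad k(x,y):=\bigl(1+\eps^2\Delta(x,y)^2\bigr)^{-m}.
\]
The first two derivatives of $(1+|z|^2)^{-m}$ are bounded by a multiple of the function itself. By \eqref{Psi}, therefore, $|\Phi_\theta|\le C\eps H_x(\theta)^{1/2}\Phi$ and $|\Phi_{\theta\theta}|\le C\eps H_x(\theta)\Phi$, with $C$ independent of $\eps\in(0,1)$. Then \eqref{symb} gives $\partial_\theta^2(V\Phi)\ge(c-C\eps)H_x(\theta)V\Phi$. Fixing a small $\eps$, we obtain (ii).

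By \eqref{vol} and $|\Omega_x|/|\Omega_y|\lesssim(1+\Delta(x,y))^{|\gamma|}$, the integrals of $k(x,y)/|\Omega_y|$ in $x$ and in $y$ are bounded when $m$ is large. Schur's test gives the first part of (i). The second part holds since $k(x,y)\asymp1$ and $|\Omega_y|\asymp|\Omega_x|$ for $y\in\Omega_x$.

Assertion (iii) follows from $k(y,z)\lesssim(1+\Delta(x,y))^{2m}k(x,z)$. Finally, $\Delta(x,y)\gtrsim|x|$ for $|x|\ge5R$ and $|y|\le4R$. So for such $x$ we have $\Phi(x)\lesssim|x|^{-2m}R^{|\gamma|+d}\|h\|_p$, which gives (iv).
\end{proof}

The next lemma uses the classical method of analytic continuation by a conformal map.

\begin{lemma}[Approximation of functions of exponential type]\label{band}
Let $b$ be entire in $\C^d$ and real on $\R^d$, with $|D^jb(z)|\le Be^{\sigma|\operatorname{Im}z|}$ for $j\le2$. Let $0<\tau\le1$ and $\rho:=(e^{1/\tau}+1)^{-1}$. For each $N$ there is $b_N\in\Pi_N$ such that
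\[
|D^j(b-b_N)(x)|\lesssim B\rho^{-1}e^{-\rho N}e^{2\tau\sigma|x|},\qquad x\in\R^d,\quad j\le2.
\]
\end{lemma}

\begin{proof}
Let $\lambda(w):=\tau\log\frac{1+w}{1-w}$ for $|w|<1$. Since $\lambda(0)=0$, we have $b(\lambda(w)x)=\sum_kP_k(x)w^k$ with $P_k\in\Pi_k$. On the circle $|w|=1-\rho$ we have $|\operatorname{Im}\lambda|\le2\tau$ and $|\lambda|\le\lambda(1-\rho)\le3$. By Cauchy's formula,
\[
|D^jP_k(x)|\lesssim Be^{2\tau\sigma|x|}(1-\rho)^{-k}.
\]
As $\lambda(1-2\rho)=1$ and $1-2\rho\le(1-\rho)^2$, we can take $b_N:=\sum_{k\le N}(1-2\rho)^kP_k$.
\end{proof}

Restoring convexity by adding a radial polynomial is an idea of Shvedov \cite{Shv}, also used in \cite{MP,BPS}. We need it in the following form.

\begin{lemma}[Correction of an almost convex polynomial]\label{corr}
Let $N\ge1$ and $P\in\Pi_N$. Suppose that $|D^2P|\le BV$ and $P_{\theta\theta}\ge-\eps V$ on $\R^d$ for all $\theta$. Then there is a polynomial $S$ of degree at most $CN$ such that $P+S$ is convex on $\R^d$ and $\|S\|_W\lesssim N^{d+1}(\eps+Be^{-N})$.
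\end{lemma}

\begin{proof}
Put $a:=N^{1/\alpha}$ and $M:=C_1N$, with a large integer $C_1$. Chebyshev's growth estimate on lines through the origin gives
\[
|P_{\theta\theta}(x)|\lesssim Be^N(2|x|/a)^N,\qquad|x|\ge a.
\]
All terms of $V_M$ are convex. The term with $k=N+1$ and Stirling's formula give $\partial_\theta^2V_M\ge(|x|/(C_0a))^{2N}$, with $C_0=C_0(\alpha)\ge1$. Hence $|P_{\theta\theta}|\lesssim Be^{-N}\partial_\theta^2V_M$ for $|x|\ge2e^2C_0^2a$.

For the remaining $x$, \eqref{symb} and \eqref{VM2} give $\partial_\theta^2V_M\ge cV/\jb x-C2^{-M}\gtrsim V/N$ if $C_1$ is large. Thus $S:=C(N\eps+Be^{-N})V_M$ makes $P+S$ convex. Finally, $V_MW\lesssim1$ everywhere, and $V_MW\lesssim e^{-|x|/4}$ for $|x|\ge CN$ by \eqref{VM1}. So $\|V_M\|_W\lesssim N^d$.
\end{proof}

The last lemma is a standard Hardy-type inequality.

\begin{lemma}[Weighted Poincar\'e inequality]\label{poinc}
For each $g\in C^2(\R^d)$ there is an affine function $l'$ such that
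\[
\|\jb x^{2\alpha-2}(g-l')\|_W+\|\jb x^{\alpha-1}\nabla(g-l')\|_W\lesssim\|D^2g\|_W .
\]
\end{lemma}

\begin{proof}
It suffices to show that
\[
\|\jb x^{\beta+\alpha-1}(h-c)\|_W\lesssim\|\jb x^\beta\nabla h\|_W,
\]
where $h\in C^1(\R^d)$ and $c$ is the mean of $h$ over $B(2)$. Indeed, we apply this with $\beta=0$ to the partial derivatives of $g$, and then with $\beta=\alpha-1$ to $g$ minus the resulting linear function.

On $B(2)$ the estimate is Poincar\'e's inequality. For $r\ge2$,
\[
|h(r\theta)-c|\le\int_1^2|h(s\theta)-c|\,ds+\int_1^r|\nabla h(s\theta)|\,ds .
\]
The first term is controlled by $\|h-c\|_{L_p(B(2))}$. In polar coordinates, the second leads to the kernel $r^{\alpha-1}(r/s)^{\beta+(d-1)/p}e^{s^\alpha-r^\alpha}$, $1\le s\le r$. Since $r/s\le1+r^\alpha-s^\alpha$, this kernel is at most $Cs^{\alpha-1}e^{(s^\alpha-r^\alpha)/2}$. Its integrals in $r$ and in $s$ are thus bounded, and Schur's test applies.
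\end{proof}

\section{Proof of Theorem~\ref{thm1}}

The idea is to approximate an arbitrary test function $u$ by a polynomial $P$ for which $P-u$ is convex. For a product of univariate functions, Lemma~\ref{onesided} bounds the Hessian of the error by powers of a small convex polynomial. Slightly higher powers then provide a convex correction. Lemma~\ref{roots} ensures that taking these powers costs nothing. Since every convex function is close to a convex function of the form $|x|^2+\mathrm{const}+u$, this gives density. For the converse, we restrict convex approximants to the coordinate axes.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We introduce a third statement:
\begin{itemize}
\item[(c)] each function $1/T_j$ is large.
\end{itemize}
Approximating $|t|$ in $C_{T_j}(\R)$ shows that (b) implies (c).

\emph{\textup{(c)} implies \textup{(a)}.} After a translation, we may assume that the two norms defining $T_j$ are equal at $t=0$ for every $j$. Then $1/T_j$ is admissible. The set where $T_j(x_j)\le s$ is a union of two half-spaces, and the $L_p$ norm of $W$ on each is at most $s$. Summing over dyadic values of $s$ gives
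\begin{equation}\label{Tint}
\|T_j(x_j)^{-1/2}\|_W<\infty .
\end{equation}

Let $\mathcal A$ be the set of $u\in C_c^\infty(\R^d)$ for which there are polynomials $P$ with $P-u$ convex and $\|P-u\|_W$ arbitrarily small. This set is closed under addition.

First let $u(x)=\prod_ju_j(x_j)$ with $u_j\in C_c^\infty(\R)$, and let $0<\eps,\kappa<1$. By Lemma~\ref{roots}, we may apply Lemma~\ref{onesided} to $u_j$ with $U=T_j^{-1/(2d+2)}$. This gives polynomials $P_j$ and $S_j$. Put
\[
P_0(x):=\prod_jP_j(x_j),\qquad S(x):=\sum_jS_j(x_j).
\]
Then $S$ is convex and nonnegative. With constants independent of $\eps$ and $\kappa$,
\[
|D^k(P_0-u)|\le C(S+S^d)\quad(k\le2),\qquad \|S^k\|_W\lesssim\eps\quad(1\le k\le d+1),
\]
where the second bound uses \eqref{Tint}. The polynomial $Y:=S+\kappa|x|^2$ satisfies
\[
\partial_\theta^2(Y^{k+1})\ge(k+1)Y^kY_{\theta\theta}\ge\kappa S^k,\qquad k\ge1.
\]
Hence, for $P:=P_0+C\kappa^{-1}(Y^2+Y^{d+1})$, the difference $P-u$ is convex. Also $\|P-u\|_W\lesssim\eps/\kappa+\kappa$. Taking $\eps=\kappa^2\to0$ shows that $u\in\mathcal A$.

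Any $u\in C_c^\infty(\R^d)$ can be written as $u_0+u_1$, where $u_0$ is a finite sum of such products and $|u_1|+|D^2u_1|\le\eps$. To see this, approximate $u$ in $C^2$ by a polynomial on a large cube and multiply by a product cutoff. Since $\eps|x|^2-u_1$ is convex and has norm $O(\eps)$, we conclude that $\mathcal A=C_c^\infty(\R^d)$.

Now let $f\in X_p(W)$ be convex. As in \cite{MP}, we first pass to a piecewise linear function. Let $l_1,l_2,\dots$ be affine functions supporting $f$ at a dense set of points. Then $h_k:=\max_{i\le k}l_i$ increases to $f$. For fixed $k$, the convex functions $\max\{h_k,|x|^2-L\}$ decrease to $h_k$ as $L\to\infty$. Both limits hold in $X_p(W)$, by dominated convergence or, for $p=\infty$, by Dini's theorem.

After mollification, $f$ is therefore approximated arbitrarily well by convex functions $g=|x|^2+c+u$ with $u\in C_c^\infty(\R^d)$. Choose $P$ as in the definition of $\mathcal A$. The polynomial $|x|^2+c+P=g+(P-u)$ is convex and close to $g$. This proves (a).

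\emph{\textup{(c)} implies \textup{(b)}.} Statement (a) always implies that polynomials are dense in $X_p(W)$, because $u+C|x|^2$ is convex for $u\in C_c^\infty(\R^d)$ and large $C$. It remains to apply the previous implication with $d=1$, $p=\infty$ and the weight $T_j$, which is its own tail function.

\emph{\textup{(a)} implies \textup{(c)} if $d=1$ or $W$ is even in each variable.} Let convex polynomials $P_k$ tend to $|x_j|$ in $X_p(W)$. By \eqref{EG}, they converge locally uniformly. Averaging over the sign changes of the other variables, we may assume that $P_k$ is even in those variables. Let $Q_k$ be the restriction of $P_k$ to the $j$th axis. By convexity, $P_k(x)\ge Q_k(x_j)$.

Since $Q_k(t)\to|t|$, for large $k$ the convex polynomial $Q_k$ is positive and increasing on $[1,\infty)$, and positive and decreasing on $(-\infty,-1]$. Therefore
\[
0\le Q_k(t)T_j(t)\le\|P_k\|_W\le C,\qquad|t|\ge1 .
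\]
The $Q_k$ are also uniformly bounded on $[-1,1]$. Hence $1/T_j$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have seen that (a) implies density of polynomials. Conversely, let polynomials $P_k$ tend to $|x_j|$ in $X_p(W)$. We verify (c).

If $p=\infty$ and $W$ is nonincreasing in each $|x_i|$, then $T_j$ is the restriction of $W$ to the $j$th axis. It suffices to restrict $P_k$ to that axis.

Let $W=w(|x|_*)$, and choose $c>0$ with $|x|_*\ge c|x_j|$. Being monotone, $w$ decays faster than any power. Hence
\[
T_j(t)\le w(c|t|)^{1/2}\|W^{1/2}\|_p\lesssim w(c|t|)^{1/2}.
\]
Let $Q_k(t)$ be the integral of $P_k$ over $x_j$ from $0$ to $c't$ and over $[0,1]$ in each other variable. If $c'>0$ is small, this region lies in $\{|x|_*\le c|t|\}$ for large $|t|$. So, uniformly in $k$,
\[
|Q_k(t)|\lesssim(1+|t|)/w(c|t|)\lesssim T_j(t)^{-3}.
\]
The polynomials $Q_k$ converge to a nonzero multiple of $t|t|$. Thus $T_j^{-3}$ is large, and so is $1/T_j$ by Lemma~\ref{roots}.
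\end{proof}

\emph{A weight for which polynomials are dense and \textup{(a)} fails.} Let $d=1$ and $p=\infty$. The polynomials $B_k(t):=\prod_{\nu=1}^k(1-4^{-\nu}t^2)$ satisfy $|B_k(i)|\ge1$, and
\[
|B_k(t)|\le B_*(t):=\prod_{\nu\ge1}(1+4^{-\nu}t^2)\le e^{C\log^2(2+|t|)},\qquad t\in\R.
\]
Choose rescaled Chebyshev polynomials $Q_j$ with $|Q_j|\le1/j$ on $[-j,j]$ and $|Q_j(i)|\ge j$. Then choose $k_j$ such that $|Q_j|B_*\le e^{\sqrt{|t|}}$ for $|t|>2^{k_j}$. The polynomials $P_j:=Q_jB_{k_j}$ tend to zero locally uniformly on $\R$, so
\[
1/W(t):=\max\Bigl\{e^{\sqrt{|t|}},\ \sup_j|P_j(t)|\Bigr\}
\]
defines a continuous weight.

We have $|P_j|W\le1$ and $|P_j(i)|\to\infty$. By Mergelyan's criterion \cite[Chapter VI]{Koo}, polynomials are dense in $C_W(\R)$. On the other hand, $W(\pm2^\nu)=\exp(-2^{\nu/2})$ for $\nu\ge1$, whence $T_1(t)\ge\exp(-\sqrt{2|t|+2})$. By Hall's theorem (b) fails, and so does (a).

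\section{Proof of Theorem~\ref{thm2}}

Convolution with a positive kernel of exponential type preserves convexity, but such a kernel decays too slowly to be applied to $f$. We apply it to $f/V$ instead, and multiply the result by $V$. This operation does not preserve convexity exactly. We show that the defect is absorbed partly by the Hessian of $f$ itself, and partly by a small convex term $V\Phi$ from Lemma~\ref{Phi}, added in advance. The resulting entire function is convex on a large ball and negligible outside it. We replace its two factors by polynomials, and Lemma~\ref{corr} removes the remaining error in convexity.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $W=W_\alpha$. Fix $m\ge4\alpha+(2\alpha+1)(d+1)$ for which Lemma~\ref{Phi} holds. Let $s\ge m+d+4$ be a large number, specified in Step~2.

Take a nonzero radial Schwartz function $G_0\ge0$ whose Fourier transform is supported in $B(1)$. Put $G:=c\,G_0*\jb\cdot^{-s}$, normalized by $\int G=1$. Then $G$ is radial, its Fourier transform is supported in $B(1)$, and
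\[
G(u)\asymp\jb u^{-s},\qquad|D^jG(u)|\lesssim\jb u^{-s}\quad(j\le2).
\]
Put $G_\delta(u):=\delta^{-d}G(u/\delta)$.

Let $\delta>0$ and $R\ge1$ satisfy
\begin{equation}\label{kappa}
\delta\jb{6R}^{\alpha-1}\le\kappa,
\end{equation}
where the constant $\kappa\in(0,1)$ is fixed in Step~2. The values of $\delta$ and $R$ are chosen in Step~3, and the constants in Steps~1 and~2 do not depend on them. Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ on $B(2R)$, supported in $B(3R)$, and with $|D^j\chi|\lesssim R^{-j}$. Put
\[
\varphi:=f/V,\qquad
\eta(x):=\begin{cases}\delta^2\jb x^{2\alpha-2},&|x|\le R,\\1,&|x|>R,\end{cases}
\qquad h:=\eta|\varphi|\mathbf 1_{B(4R)},\qquad A:=\|h\|_p .
\]
Note that $\delta^2\le\eta\le1$, and that $\eta\ge\delta^2\jb x^{2\alpha-2}$ on $B(6R)$. In Steps 1--3 we prove that, for large $n$,
\begin{equation}\label{goal}
\inf_{P\in\Pi_n\text{ convex}}\|\chi f-P\|_W\lesssim\|\chi\varphi-(\chi\varphi)*G_\delta\|_p+A .
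\end{equation}
Both sides are continuous under locally uniform convergence of $f$. By mollification, we may therefore assume that $f$ is smooth.

\emph{Step 1: adding a convex term.} Let $\Phi$ be given by Lemma~\ref{Phi}. For $|x|\le3R$ we have $\Omega_x\subset B(4R)$. If also $|x|\ge2R$, then $\Omega_x$ does not meet $B(R)$. So \eqref{local} and Lemma~\ref{Phi}(i) give
\[
\frac{|f|+\jb x^{1-\alpha}|\nabla f|}V\lesssim
\begin{cases}\delta^{-2}\jb x^{2-2\alpha}\Phi,&|x|\le3R,\\ \Phi,&2R\le|x|\le3R.\end{cases}
\]
The second bound and the convexity of $f$ give $\partial_\theta^2(\chi f)\ge-C\jb x^{\alpha-2}V\Phi$ on $\R^d$. By Lemma~\ref{Phi}(ii), for every sufficiently large constant $\Lambda$ the function $F:=\chi f+\Lambda V\Phi$ satisfies
\begin{equation}\label{F}
F_{\theta\theta}\gtrsim\Lambda\jb x^{\alpha-2}V\Phi,\qquad
\frac{|F|+\jb x^{1-\alpha}|\nabla F|}V\lesssim Z:=\bigl(\Lambda+\delta^{-2}\jb x^{2-2\alpha}\bigr)\Phi,
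\end{equation}
with constants independent of $\Lambda$. In particular, $F$ is convex. Put
\[
\psi:=F/V=\chi\varphi+\Lambda\Phi,\qquad b:=\psi*G_\delta .
\]
By Lemma~\ref{Phi}(ii),(iv), the function $\psi$ and its first two derivatives are bounded. This justifies the differentiations and integrations by parts below.

\emph{Step 2: $Vb$ is convex on $B(6R)$.} Fix $x\in B(6R)$ and $\theta$, and write $r=\jb x$ and $y=x-u$. Differentiating $V(x)b(x)=\int G_\delta(u)e^{q(x)-q(y)}F(y)\,du$ twice, we get
\begin{equation}\label{comm}
\frac{\partial_\theta^2(Vb)(x)}{V(x)}=\int\frac{G_\delta(u)}{V(y)}\Bigl[F_{\theta\theta}(y)+2\Delta_1F_\theta(y)+(\Delta_1^2+\Delta_2)F(y)\Bigr]du,
\end{equation}
where $\Delta_1:=q_\theta(x)-q_\theta(y)$ and $\Delta_2:=q_{\theta\theta}(x)-q_{\theta\theta}(y)$.

Let $O_*(a)$ denote a quantity bounded by $Ca\jb{u/\delta}^\nu$. The finitely many exponents $\nu$ that occur depend only on $\alpha$ and $m$. We take $s>\nu+d+4$ for all of them, so that $O_*(a)$ has integral $O(a)$ against $G_\delta(u)\jb{u/\delta}^4$.

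We have $u=O_*(\delta)$, and $\jb z^{\pm1}=O_*(r^{\pm1})$ for $z$ on the segment $[x,y]$. By \eqref{kappa} and Lemma~\ref{Phi}(iii), $Z(y)=O_*(Z(x))$. Hence \eqref{F} gives
\[
\psi(y)=O_*(Z(x)),\qquad|\nabla\psi(y)|+\frac{|\nabla F(y)|}{V(y)}=O_*(r^{\alpha-1}Z(x)).
\]
Put $\zeta:=\nabla q_\theta(x)$ and $\xi:=\nabla q_{\theta\theta}(x)$. By \eqref{symb}, $|\zeta|\lesssim r^{\alpha-2}$, $|\xi|\lesssim r^{\alpha-3}$, and
\[
\Delta_1=O_*(\delta r^{\alpha-2}),\qquad\Delta_1=\zeta\cdot u+O_*(\delta^2r^{\alpha-3}),\qquad\Delta_2=\xi\cdot u+O_*(\delta^2r^{\alpha-4}).
\]
Let $Y:=\delta^2r^{3\alpha-4}Z(x)$. The two remainders and the term with $\Delta_1^2$ contribute $O(Y)$ to \eqref{comm}.

To treat the linear terms, put $J(u):=\int_{|u|}^\infty tG_\delta(t\theta)\,dt$. Then $\nabla J=-uG_\delta$ and $0\le J\lesssim\delta^2\jb{u/\delta}^2G_\delta$. Integration by parts gives
\[
\int G_\delta(u)\,(\xi\cdot u)\,\psi(y)\,du=-\int J(u)\psi_\xi(y)\,du=O(\delta^2r^{2\alpha-4}Z(x))=O(Y),
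\]
and
\[
2\int G_\delta(u)\,(\zeta\cdot u)\frac{F_\theta(y)}{V(y)}\,du=-2\int J(u)\frac{F_{\theta\zeta}(y)-q_\zeta(y)F_\theta(y)}{V(y)}\,du .
\]
Since $q_\zeta(y)=O_*(r^{2\alpha-3})$, the term $q_\zeta F_\theta$ contributes $O(Y)$.

For the mixed derivative we use the convexity of $F$, which gives $F_{\theta\zeta}^2\le F_{\theta\theta}F_{\zeta\zeta}$. Thus
\[
2J|F_{\theta\zeta}|\le\tfrac12G_\delta F_{\theta\theta}+2\frac{J^2}{G_\delta}F_{\zeta\zeta}\le\tfrac12G_\delta F_{\theta\theta}+C\delta^4LF_{\zeta\zeta},\qquad L(u):=\delta^{-d}\jb{u/\delta}^{4-s}.
\]
We have $|\nabla L|\lesssim L/\delta$ and $\nabla q(y)=O_*(1/\delta)$. One more integration by parts therefore gives
\[
\delta^4\int L(u)\frac{F_{\zeta\zeta}(y)}{V(y)}\,du\lesssim\delta^3|\zeta|^2r^{\alpha-1}Z(x)\lesssim Y .
\]

Collecting these estimates, we obtain
\[
\frac{\partial_\theta^2(Vb)(x)}{V(x)}\ge\frac12\int G_\delta(u)\frac{F_{\theta\theta}(y)}{V(y)}\,du-CY\ge r^{\alpha-2}\Phi(x)\bigl(c\Lambda-C(1+\Lambda\kappa^2)\bigr).
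\]
In the last inequality we used \eqref{F} and kept only $|u|\le\delta$, where $\jb y\asymp r$ and $\Phi(y)\gtrsim\Phi(x)$ by Lemma~\ref{Phi}(iii). Now fix $\kappa$ small and $\Lambda$ large. Then the right-hand side is nonnegative.

\emph{Step 3: passing to polynomials.} Let $N:=\lfloor n/C_*\rfloor$, where the constant $C_*\ge2$ is so large that Lemma~\ref{corr}, applied in degree $2N$, produces degree at most $n$. Put $M:=\lceil2(14R)^\alpha\rceil$. We choose $\delta$, $R$ and the parameter $\tau$ of Lemma~\ref{band} as follows.
\begin{itemize}
\item For $\alpha>1$, take $\tau=1$, $\delta=C_2N^{1/\alpha-1}$ and $R=c_2N^{1/\alpha}$. First choose $C_2$ so large that $2|x|/\delta\le|x|^\alpha/4+N/10$ for all $x$, which is possible by Young's inequality. Then choose $c_2$ so small that \eqref{kappa} holds and $16^M\le e^{N/10}$ for large $N$. Here $\rho>1/4$.
\item For $\alpha=1$, take $\tau=4/\log N$, $\delta=32/\log N$ and $R=\sqrt n$. Here $\rho=(N^{1/4}+1)^{-1}$, $2\tau/\delta=1/4$ and $M\asymp\sqrt N$.
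\end{itemize}
In both cases, for large $n$, condition \eqref{kappa} holds, and
\[
\delta\asymp\delta_n,\qquad\delta^{-1}\lesssim R^\alpha\lesssim N\lesssim R^{2\alpha},\qquad M\le N/2,
\]
\begin{equation}\label{small}
16^M\rho^{-1}e^{-\rho N}e^{2\tau|x|/\delta}\lesssim e^{-\sqrt N}V(x)^{1/4}.
\end{equation}

Since $\eta\ge\delta^2$, we have $\|\psi\|_p\lesssim\delta^{-2}A$. Therefore $\|D^jb\|_\infty\le B:=CN^{d+4}A$ for $j\le2$. The Fourier transform of $b$ is supported in $B(1/\delta)$, so $b$ satisfies the hypothesis of Lemma~\ref{band} with $\sigma=1/\delta$. By that lemma, \eqref{VM1} and \eqref{small},
\begin{equation}\label{e1}
\bigl|D^j\bigl(V_M(b-b_N)\bigr)\bigr|\lesssim Be^{-\sqrt N}V^{3/4}\quad\text{on }\R^d,\qquad j\le2.
\end{equation}
By \eqref{VM2},
\begin{equation}\label{e2}
\bigl|D^j\bigl((V-V_M)b\bigr)\bigr|\lesssim2^{-M}B\quad\text{on }B(6R),\qquad j\le2.
\end{equation}

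For $|x|\ge6R$, split the integral $D^jb(x)=\int D^jG_\delta(x-y)\psi(y)\,dy$ at $|y|=5|x|/6$. The inner part is $O(\delta^{s-d-4}|x|^{d-s}A)$. In the outer part $\psi=\Lambda\Phi$, so that part is $O(\delta^{-2}|x|^{-m}A)$ by Lemma~\ref{Phi}(iv). Hence $|D^jb(x)|\lesssim|x|^{2\alpha-m}A$. By \eqref{VM1} and the choice of $m$, for $|x|\ge6R$ and $j\le2$,
\begin{equation}\label{e3}
|D^j(Vb)|+\bigl|D^j\bigl((V-V_M)b\bigr)\bigr|\lesssim|x|^{4\alpha-m}AV\lesssim(N\jb x)^{-d-1}AV .
\end{equation}

Let $P_0:=V_Mb_N\in\Pi_{2N}$. From \eqref{e1}--\eqref{e3} and $M\gtrsim\sqrt N$ we get
\[
|D^j(Vb-P_0)|\lesssim(N\jb x)^{-d-1}AV\quad\text{on }\R^d,\qquad j\le2.
\]
Together with Step~2 and \eqref{e3}, this gives $\partial_\theta^2P_0\ge-CN^{-d-1}AV$ and $|D^2P_0|\lesssim N^{d+6}AV$ on $\R^d$. Lemma~\ref{corr} now yields a convex $P\in\Pi_n$ with $\|P-P_0\|_W\lesssim A$. Since also $\|Vb-P_0\|_W\lesssim A$,
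\[
\|\chi f-P\|_W\lesssim\|\chi\varphi-b\|_p+A\le\|\chi\varphi-(\chi\varphi)*G_\delta\|_p+\Lambda\|\Phi\|_p+A .
\]
By Lemma~\ref{Phi}(i), this proves \eqref{goal}. As $0\le1-\chi\le\eta$, it follows that
\begin{equation}\label{goal2}
E_n^{(2)}(f)_W\lesssim\|\varphi-\varphi*G_\delta\|_p+\|\eta\varphi\|_p .
\end{equation}

\emph{Step 4: the $K$-functional.} Let $g\in C^2(\R^d)$ be such that $\mathcal K:=\|f-g\|_W+\delta^2\|D^2g\|_W$ is finite, and let $l'$ be given by Lemma~\ref{poinc}. Apply \eqref{goal2} to $f-l'$, which has the same error of approximation as $f$. Now $\varphi=\varphi_1+\varphi_2$, with $\varphi_1:=(f-g)/V$ and $\varphi_2:=(g-l')/V$. By Lemma~\ref{poinc} and \eqref{symb},
\[
\|\varphi_1\|_p+\delta^2\|D^2\varphi_2\|_p+\delta^2\|\jb x^{2\alpha-2}\varphi_2\|_p\lesssim\mathcal K .
\]
The kernel $G$ is even and has a finite second moment, so $\|\varphi-\varphi*G_\delta\|_p\lesssim\mathcal K$.

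If $\alpha>1$, then $\delta R^{\alpha-1}\asymp1$, so $\eta\lesssim\min\{1,\delta^2\jb x^{2\alpha-2}\}$ on $\R^d$. Thus $\|\eta\varphi\|_p\lesssim\mathcal K$. Taking the infimum over $g$ gives \eqref{J1}.

If $\alpha=1$, we get
\[
\|\eta\varphi\|_p\lesssim\mathcal K+\|(f-l')W\|_{L_p(\{|x|>\sqrt n\})},\qquad\|f-l'\|_W\lesssim\delta^{-2}\mathcal K .
\]
The function $l-l'$ supports $f-l'$ at the origin, so by \eqref{EG} its coefficients are $O(\delta^{-2}\mathcal K)$. Its weighted norm on $\{|x|>\sqrt n\}$ is therefore $O(e^{-\sqrt n/2}\delta^{-2}\mathcal K)=O(\mathcal K)$. This proves \eqref{J2}.

Finally, for the finitely many remaining $n$, Lemma~\ref{poinc} gives $E_n^{(2)}(f)_W\lesssim K(f,1)\lesssim K(f,\delta_n)$.
\end{proof}

\emph{Sharpness.} Let $t=\eps\delta_n$ with a small constant $\eps>0$, and put $f(x)=x_1^2/2+t^2\cos(x_1/t)$. This function is convex with $|D^2f|\le2$. So $K(f,a)\lesssim a^2$ for all $a>0$, and the tail in \eqref{J2} is $O(e^{-\sqrt n/2})$. We claim that $\|f-P\|_W\gtrsim\delta_n^2$ for all $P\in\Pi_n$, convex or not.

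Suppose that $\|f-P\|_W\le\eps t^2$. Restricting $P-x_1^2/2$ to a suitable line parallel to the $x_1$-axis, we get a univariate polynomial $Q$ within $O(\eps t^2)$ of $t^2\cos(s/t)$ in $L_p$ with weight $e^{-C|s|^\alpha}$. The Markov--Bernstein inequality $\|Q'W_\alpha\|_{L_p(\R)}\lesssim\delta_n^{-1}\|QW_\alpha\|_{L_p(\R)}$ (see \cite{Lub}), rescaled and applied twice, gives $\|Q''\|_{L_1[-1,1]}\lesssim\eps^2$. Integrate $(Q-t^2\cos(s/t))''$ against $\chi_0(s)\cos(s/t)$, where $\chi_0\ge0$ is a fixed smooth bump on $[-1,1]$. The result is at least $c-C\eps^2$. After two integrations by parts it is also $O(\eps)$. For small $\eps$ this is a contradiction, which proves the claim.

Now let $\alpha=1$ and $f=|x|^{2k}$. Then $K(f,t)\lesssim t^2\|f\|_W$ uniformly in $k$. As $k\to\infty$, the mass of $fW$ escapes to infinity, so for fixed $n$ the distance from $f$ to $\Pi_n$ is $(1-o(1))\|f\|_W$. Hence no estimate $E_n^{(2)}(f)_{W_1}\le CK(f,t_n)$ with $t_n\to0$ can hold for all convex $f$.

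\end{document}
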